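\documentclass[nosumlimits,twoside]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\TC}{\mathsf{Coalg}^{\mathbb{T}}(\mathcal{M})}
\newcommand{\TS}{\mathsf{Set}^{\mathbb{T}}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\cten}{\mathbin{\square}}

\begin{document}
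\title{Taylor terms and semi-abelian categories of coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cocommutative Hopf algebras and cocommutative Hopf braces are the models, in cocommutative coalgebras, of the theories of groups and of skew braces. Both form semi-abelian categories. We determine all the algebraic theories with this behaviour. Over any field, the models of a theory in cocommutative coalgebras form a regular category if and only if they form a Barr-exact category, if and only if the theory has a Taylor term. They form a semi-abelian category, or a strongly protomodular semi-abelian one, if and only if the models in sets do. No group operation is required, so the result applies to non-associative Hopf algebras. The same statements hold in every cocomplete abelian symmetric monoidal category with enough fibre functors to super vector spaces. In particular, cocommutative color Hopf braces form a strongly protomodular semi-abelian category, for every abelian grading group and every field.
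\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The tensor product of cocommutative coalgebras is their categorical product, so every algebraic theory $\TT$ has a category of models in cocommutative coalgebras. Groups give cocommutative Hopf algebras, skew braces give the cocommutative Hopf braces of Angiono, Galindo and Vendramin \cite{AGV}, and loops give the non-associative Hopf algebras of P\'erez-Izquierdo \cite{PI}. Properties of the variety $\TS$ that only involve finite limits, such as protomodularity, pass to these categories by the Yoneda lemma. Regularity and exactness do not, because surjections of coalgebras are not stable under pullbacks.

Cocommutative Hopf algebras form a semi-abelian category \cite{JMT}. This was proved in characteristic zero in \cite{GKV}, and over any field by Gran, Sterck and Vercruysse \cite{GSV}, using a theorem of Newman \cite{Newman}. Gran and Sciandra \cite{GS} showed that cocommutative Hopf braces form a strongly protomodular semi-abelian category. Bevilacqua \cite{Be} extended the semi-abelianness to all theories of $\Omega$-groups, and Forsman \cite[Section 6.3]{Fo} proved exactness for all theories extending the theory of groups, over any commutative von Neumann regular ring, and also in the dual setting of affine schemes. In another direction, the theorem on Hopf algebras was extended to color Hopf algebras by Sciandra \cite{Sc}, and to Hopf monoids in abelian symmetric monoidal categories satisfying faithful (co)flatness conditions by Sciandra and Zuo \cite{SZ}. All these results need an underlying Hopf algebra structure.

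The aim of this paper is to remove that requirement and to find the exact condition on the theory. Write $\TC$ for the category of models of $\TT$ in the cocommutative coalgebras of a symmetric monoidal category $\Mm$. When $\Mm$ is the category of vector spaces over an arbitrary field, we prove that
\[
\TC\text{ is regular}\ \Longleftrightarrow\ \TC\text{ is exact}\ \Longleftrightarrow\ \TT\text{ has a Taylor term}
\]
(Theorem \ref{thm:exact}). The existence of a Taylor term \cite{Ta} is the weakest non-trivial idempotent Mal'tsev condition. It holds for all Mal'tsev theories, and also for semilattices and inverse semigroups. We deduce that
\[
\TC\text{ is semi-abelian}\ \Longleftrightarrow\ \TS\text{ is semi-abelian}
\]
(Theorem \ref{thm:semiab}) and that, in this case, one of the two categories is strongly protomodular exactly when the other is (Theorem \ref{thm:strong}). Among the new examples of semi-abelian categories are the linearizations of loops and of their subvarieties (Corollary \ref{cor:loops}).

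These theorems are proved for every base category $\Mm$ with enough fibre functors to super vector spaces (Definition \ref{def:admissible}). This includes modules over commutative von Neumann regular rings, chain complexes, and vector spaces graded by an abelian group $G$. The case of Hopf braces in $G$-graded vector spaces was proposed in \cite[Section 5.2]{GS}, for $G$ finitely generated and with a restriction on the characteristic. Corollary \ref{cor:braces} settles it without either assumption.

Since Newman's theorem is not available, a different method is needed. On the primitive elements of a connected coalgebra a Taylor term acts linearly. Using Edmonds' theorem on disjoint bases, we show that an iterate of the term, combined with scalars, yields the addition of vectors (Lemma \ref{lem:linear}). Scalars act on any graded coalgebra, so the graded coalgebra associated with a connected model acquires a unital multiplication. An argument of Milnor and Moore then shows that surjections between connected models are cofree (Proposition \ref{prop:cofree}). The same iterate makes the connected components of an arbitrary model into directed systems, which gives the stability of surjections (Proposition \ref{prop:stable}) and the effectiveness of equivalence relations (Proposition \ref{prop:effective}). Conversely, without a Taylor term, an unstable surjection of coalgebras remains unstable after passing to free models (Theorem \ref{thm:regular}). \medskip

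\noindent\textit{Notations and conventions}. A \emph{theory} is a one-sorted finitary algebraic theory, and terms that are equal in the theory are identified. A \emph{coalgebra} is always coassociative, counital and cocommutative, with structure maps $\Delta$ and $\varepsilon$; we write $\Delta(x)=x_1\ot x_2$. Comodules are left comodules. A morphism of coalgebras in an abelian monoidal category $\Mm$ is called \emph{injective} or \emph{surjective} when it is, respectively, a monomorphism or an epimorphism in $\Mm$. For a set $S$, the coproduct of $S$ copies of an object $X$ is written $S\cdot X$.

\section{Preliminaries}

We collect here the facts from universal algebra, categorical algebra and coalgebra theory on which the proofs rely. \medskip

\noindent\textbf{Taylor terms}. A term $t$ of a theory $\TT$ is \emph{idempotent} if $t(x,\dots,x)=x$.

\begin{definition}[\cite{Ta}]\label{def:taylor}
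An idempotent term $t$ of arity $n\geq 2$ is a \emph{Taylor term} if, for each $i\in\{1,\dots,n\}$, the theory satisfies an identity
\begin{equation}\label{eq:taylor}
t(z_{i1},\dots,z_{in})=t(z'_{i1},\dots,z'_{in})
\end{equation}
in which all the $z_{ij}$ and $z'_{ij}$ belong to $\{x,y\}$, with $z_{ii}=x$ and $z'_{ii}=y$.
\end{definition}

Taylor proved that a theory has no such term exactly when its clone of idempotent terms admits a homomorphism to the clone of projections, see \cite[Section 5]{Ta} and also \cite{Ol}. We use the following consequence. Let $\Fin$ be the category of the sets $\{1,\dots,n\}$, $n\geq0$, and let $F\colon\Fin\to\mathsf{Set}$ send $n$ to the set of $n$-ary terms, with maps acting by substitution of variables. Substitution does not change $t(x,\dots,x)$. Hence $F=I\sqcup J$, where $I$ and $J$ are the subfunctors of idempotent and of non-idempotent terms.

\begin{theorem}[Taylor]\label{thm:taylor}
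If $\TT$ has no Taylor term, there is a natural transformation $\xi_n\colon I(n)\to\{1,\dots,n\}$ such that $\xi_n(x_i)=i$ for all $i$.
\end{theorem}

\begin{examples}\label{ex:taylor}
1) A Mal'tsev term $p$, characterized by $p(x,y,y)=x=p(y,y,x)$, is a Taylor term, because $p(x,y,y)=p(y,y,x)=p(x,x,x)$. So groups, heaps, loops and quasigroups have Taylor terms.

2) In inverse semigroups, $t=x_1x_2^{-1}x_3x_4^{-1}x_5$ is a Taylor term. Indeed, idempotents commute, so $t(x,x,y,y,y)=t(y,y,x,x,y)$ and $t(y,x,x,y,y)=t(y,y,y,x,x)$.

3) Monoids and commutative monoids have no Taylor term, since their only idempotent terms are the variables. Neither have racks and quandles, since all terms act as projections on a trivial quandle.
\end{examples}

\noindent\textbf{Semi-abelian categories}. A finitely complete category is \emph{regular} if every morphism is an extremal epimorphism followed by a monomorphism and extremal epimorphisms are stable under pullbacks. Extremal and regular epimorphisms then coincide \cite[A1.3]{Jo}. A regular category is \emph{exact} if its equivalence relations are kernel pairs. A category is \emph{semi-abelian} \cite{JMT} if it is pointed and exact, has binary coproducts, and is protomodular, that is, satisfies the Split Short Five Lemma.

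By a theorem of Bourn and Janelidze \cite{BJ}, the variety $\TS$ is semi-abelian if and only if $\TT$ has a unique constant $0$ and terms $\alpha_1,\dots,\alpha_k,\beta$ with
\begin{equation}\label{eq:BJ}
\alpha_i(x,x)=0,\qquad \beta(\alpha_1(x,y),\dots,\alpha_k(x,y),y)=x.
\end{equation}
In this case $\beta(\alpha_1(x,y),\dots,\alpha_k(x,y),z)$ is a Mal'tsev term.

A semi-abelian category is \emph{strongly protomodular} \cite{Bo} if it has the following property. Let $A\to A'$ be a morphism of split epimorphisms over a fixed object, compatible with the sections, and let $u\colon N\to N'$ be its restriction to the kernels. If $u$ is a kernel, then so is the composite $N\to N'\to A'$. \medskip

\noindent\textbf{Connected coalgebras}. Let $K$ be an algebraically closed field. We denote by $\Vv=\Vv_K$ the symmetric monoidal category of super vector spaces over $K$ if $\operatorname{char}K\neq2$, and that of ordinary vector spaces if $\operatorname{char}K=2$. Subspaces and maps in $\Vv$ respect the parity. A coalgebra in $\Vv$ is the directed union of its finite-dimensional subcoalgebras, and the dual of each of these is a finite product of local supercommutative algebras with residue field $K$. This has the following standard consequences, as in the even case \cite{Sw}.

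\begin{itemize}
\item[(C1)] Let $G(C)$ be the set of coalgebra morphisms $K\to C$, that is, of group-like elements. Call $C$ \emph{connected} if $G(C)$ has exactly one element, written $e$. Every coalgebra is a direct sum $C=\bigoplus_{g\in G(C)}C^g$ of connected ones, with $g\in C^g$. A morphism $f\colon C\to D$ sends $C^g$ into $D^{f(g)}$, and $(C\ot D)^{g\ot h}=C^g\ot D^h$. \smallskip

\item[(C2)] A connected coalgebra has an exhaustive \emph{coradical filtration} $Ke=C_0\subseteq C_1\subseteq\cdots$. In finite dimension, $C_d$ is the annihilator of $\mathfrak m^{d+1}$, where $\mathfrak m$ is the maximal ideal of $C^*$. Morphisms preserve this filtration, and $(C\ot D)_d=\sum_{i+j=d}C_i\ot D_j$. The space $(\gr C)_1$ is identified with the space of primitive elements, and the iterated comultiplication induces injections $(\gr C)_d\to(\gr C)_1^{\ot d}$. In particular, a graded endomorphism of the coalgebra $\gr C$ is determined by its component of degree one. \smallskip

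\item[(C3)] If $C$ is connected, every non-zero $C$-comodule $(M,\rho)$ contains a non-zero \emph{coinvariant}, that is, an element $x$ with $\rho(x)=e\ot x$. The comodules $C\ot N$, with coaction $\Delta\ot\Id$, are injective objects.
\end{itemize}

\noindent\textbf{The base category}. The next definition allows us to treat arbitrary fields and other base categories at the same time.

\begin{definition}\label{def:admissible}
Let $(\Mm,\ot,\one)$ be a non-zero cocomplete abelian category with a symmetric monoidal structure. A \emph{fibre functor} is an exact, coproduct-preserving, strong symmetric monoidal functor $\omega\colon\Mm\to\Vv_K$, for some algebraically closed field $K$. We call $\Mm$ \emph{admissible} if it has a jointly faithful family of fibre functors.
\end{definition}

Such a family jointly reflects monomorphisms, epimorphisms and isomorphisms. It follows that $\ot$ preserves finite limits and all colimits in each variable.

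\begin{examples}\label{ex:admissible}
1) Vector spaces over any field $\Bbbk$ form an admissible category: extend the scalars to an algebraic closure $K$. The same holds for super vector spaces, for chain complexes (forget the differential), and for representations of a group, a Lie algebra or an affine group scheme.

2) Modules over a non-zero commutative von Neumann regular ring form an admissible category, since the localizations of the ring at its maximal ideals are fields.

3) Let $G$ be any abelian group and $\chi\colon G\times G\to\Bbbk^\times$ a bicharacter with $\chi(g,h)\chi(h,g)=1$. The category $\mathsf{Vec}_G$ of $G$-graded vector spaces, with the symmetry given by $\chi$, is admissible by Scheunert's twisting argument \cite{Sch}. Write $\chi(g,g)=(-1)^{|g|}$, with $|g|=0$ in characteristic $2$. Then $(-1)^{|g||h|}\chi(g,h)$ is an alternating bicharacter. Since $H_2(G,\mathbb Z)=\Lambda^2G$, the universal coefficient theorem expresses it as $\gamma(g,h)\gamma(h,g)^{-1}$ for a normalized $2$-cocycle $\gamma$ with values in $K^\times$. Extension of scalars, with parity $|g|$ in degree $g$ and tensor structure $\gamma^{-1}$, is a faithful fibre functor.
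\end{examples}

From now on $\Mm$ is an admissible category and $\TT$ is a theory.

\section{Limits, factorizations and free objects in $\TC$}

In the category $\Coalg(\Mm)$ of coalgebras in $\Mm$, colimits are computed in $\Mm$, the terminal object is $\one$ and the product is $\ot$. The pullback of $f\colon A\to C$ and $g\colon B\to C$ is the cotensor product $A\cten_CB$, namely the equalizer in $\Mm$ of
\[
((\Id\ot f)\Delta)\ot\Id,\ \ \Id\ot((g\ot\Id)\Delta)\ \colon\ A\ot B\longrightarrow A\ot C\ot B,
\]
see e.g.\ \cite[Section 3]{SZ}. Fibre functors therefore preserve finite limits and colimits of coalgebras.

The objects of $\TC$, the models of $\TT$ in $\Coalg(\Mm)$, will be called \emph{$\TT$-coalgebras}. For coalgebras $Z$ and $A$, let $A(Z)$ be the set of coalgebra morphisms $Z\to A$. If $A$ is a $\TT$-coalgebra, then $A(Z)$ is an object of $\TS$. We often describe morphisms by their effect on these generalized elements.

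Finite limits of $\TT$-coalgebras are computed in $\Coalg(\Mm)$. Tensor powers preserve images and reflexive coequalizers in $\Mm$. Hence reflexive coequalizers of $\TT$-coalgebras are computed in $\Mm$, and every morphism of $\TT$-coalgebras is a surjective one followed by an injective one.

\begin{lemma}\label{lem:mono}
In $\TC$ the monomorphisms are the injective morphisms, and the extremal epimorphisms are the surjective morphisms.
\end{lemma}

\begin{proof}
The second assertion follows from the first and the factorization above. A monomorphism has a trivial kernel pair, so each fibre functor sends it to a monomorphism $f\colon C\to D$ in $\Coalg(\Vv)$. It suffices to prove that such an $f$ is injective.

Since $f$ is injective on $G(C)$, by (C1) we may assume that $C$ and $D$ are connected. Suppose that $f(v)=0$ for a non-zero homogeneous primitive element $v$. Then the inclusion $Ke\oplus Kv\to C$ and the constant morphism at $e$ have the same composite with $f$, which is impossible. So $\gr f$ is injective in degree one, hence in all degrees by (C2), and $f$ is injective.
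\end{proof}

\noindent\textbf{Free objects}. We need the usual coend description of free models, cf.\ \cite{BD}; for vector spaces, free models and colimits are also constructed in \cite{Be}. For a functor $P\colon\Fin\to\mathsf{Set}$ and a coalgebra $C$, put
\[
P[C]:=\int^{n\in\Fin}P(n)\cdot C^{\ot n}\quad\text{in }\Coalg(\Mm).
\]
This is functorial in $P$ and in $C$. As $P[C]$ is a quotient of $\bigoplus_nP(n)\cdot C^{\ot n}$, the functor $P[-]$ preserves surjective morphisms.

\begin{lemma}\label{lem:free}
The coalgebra $F[C]$ is the free $\TT$-coalgebra on $C$, and $F[C]=I[C]\oplus J[C]$ as coalgebras, naturally in $C$. The category $\TC$ has binary coproducts.
\end{lemma}

\begin{proof}
The functor $P\mapsto P[C]$ preserves colimits, which gives the decomposition. It sends $\Fin(n,-)$ to $C^{\ot n}$, so it preserves finite products of representable functors. Products preserve colimits in each variable in its domain and in its codomain, so it preserves all finite products. Since $F$ is a model of $\TT$ in $[\Fin,\mathsf{Set}]$, we obtain a $\TT$-coalgebra $F[C]$, together with a morphism $\eta\colon C\to F[C]$ induced by the variables.

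The coprojection $C^{\ot n}\to F[C]$ indexed by a term $u$ is $u_{F[C]}\eta^{\ot n}$. Hence a coalgebra morphism $g\colon C\to A$ to a $\TT$-coalgebra extends uniquely to a morphism of $\TT$-coalgebras $F[C]\to A$, whose components are the morphisms $u_Ag^{\ot n}$.

Finally, each $\TT$-coalgebra $A$ is the reflexive coequalizer of the canonical pair $F[F[A]]\rightrightarrows F[A]$. The coproduct of $A$ and $B$ is then the reflexive coequalizer of the induced pair $F[F[A]\oplus F[B]]\rightrightarrows F[A\oplus B]$.
\end{proof}

\section{Connected coalgebras with a Taylor operation}\label{sec:connected}

In this section we work in $\Vv=\Vv_K$. Fix a Taylor term $t$ of arity $n$, together with identities \eqref{eq:taylor}. A \emph{$t$-coalgebra} is a model in $\Coalg(\Vv)$ of the theory presented by the operation $t$, idempotency and these identities. By (C1) and idempotency, each component $A^g$ of a $t$-coalgebra $A$ is again a $t$-coalgebra.

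The iterates $t^{(m)}$ of $t$ are the idempotent terms, with variables indexed by the words $w\in\{1,\dots,n\}^m$, defined by $t^{(1)}=t$ and
\[
t^{(m+1)}:=t\big(t^{(m)}((x_{1w})_w),\dots,t^{(m)}((x_{nw})_w)\big).
\]
Choose $m$ such that $n^m\geq2(n-1)^m$, and put $W:=\{1,\dots,n\}^m$ and $s:=t^{(m)}$. If $t$ acts linearly on a vector space, by $t(v_1,\dots,v_n)=\sum_ir_i(v_i)$, then
\[
s((v_w)_{w\in W})=\sum_{w\in W}r_w(v_w),\qquad\text{where } r_w:=r_{w_1}\cdots r_{w_m}.
\]

We use the following case of Edmonds' base packing theorem \cite{Ed}. \emph{Let $(e_w)_{w\in W}$ be a finite family spanning a vector space $E$. Suppose that, for every subspace $U\subseteq E$, at least $2\dim(E/U)$ indices $w$ satisfy $e_w\notin U$. Then $W$ has two disjoint subsets, each of which indexes a basis of $E$.}

\begin{lemma}\label{lem:linear}
There are a partition $W=W_1\sqcup W_2$ and scalars $\lambda_w\in K$ with the following property. Whenever a linear operation $\sum_ir_i(v_i)$ on a $K$-vector space is idempotent and satisfies \eqref{eq:taylor}, one has
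\[
\sum_{w\in W_1}\lambda_wr_w=\Id=\sum_{w\in W_2}\lambda_wr_w.
\]
\end{lemma}

\begin{proof}
Let $E$ be the vector space generated by $e_1,\dots,e_n$, subject to the relations
\[
\sum_{j\,:\,z_{ij}=x}e_j=\sum_{j\,:\,z'_{ij}=x}e_j\qquad(i=1,\dots,n).
\]
The $i$-th relation contains $e_i$ on the left only, so $E$ is spanned by the $e_j$ with $j\neq i$. Put $e_w:=e_{w_1}\ot\cdots\ot e_{w_m}$. For every word $v\in W$, the space $E^{\ot m}$ is then spanned by the $e_w$ with $w$ in
\[
S_v:=\{w\in W\mid w_k\neq v_k\text{ for all }k\}.
\]
Let $U\subseteq E^{\ot m}$ have codimension $c$, and let $X:=\{w\in W\mid e_w\notin U\}$. Each $S_v$ contains at least $c$ elements of $X$, and each word belongs to exactly $(n-1)^m$ of the $n^m$ sets $S_v$. Hence $(n-1)^m|X|\geq n^mc$, and $|X|\geq2c$.

By Edmonds' theorem there is a partition $W=W_1\sqcup W_2$ such that both families $(e_w)_{w\in W_k}$ span $E^{\ot m}$. Choose scalars with
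\[
\sum_{w\in W_1}\lambda_we_w=(e_1+\dots+e_n)^{\ot m}=\sum_{w\in W_2}\lambda_we_w.
\]
Now take $r_1,\dots,r_n$ as in the statement. Setting $y=0$ in \eqref{eq:taylor} shows that they satisfy the relations defining $E$. So $e_w\mapsto r_w$ defines a linear map on $E^{\ot m}$. It sends $(e_1+\dots+e_n)^{\ot m}$ to $(r_1+\dots+r_n)^m$, which is $\Id$ by idempotency.
\end{proof}

We keep this partition and these scalars. Suppose that a $t$-coalgebra $A$ has an exhaustive filtration $Ke=A_0\subseteq A_1\subseteq\cdots$ for which $\Delta$ and $t$ are filtered maps. The functor $\gr$ is strong symmetric monoidal, so $H:=\gr A$ is a graded $t$-coalgebra with $H_0=Ke$. For $\lambda\in K$, let $\theta_\lambda$ be the coalgebra endomorphism of $H$ which is multiplication by $\lambda^d$ in degree $d$, with $0^0=1$. We define a morphism of graded coalgebras $*\colon H\ot H\to H$ by the following formula on generalized elements:
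\begin{equation}\label{eq:star}
a*b:=s\big((\theta_{\lambda_w}a)_{w\in W_1},(\theta_{\lambda_w}b)_{w\in W_2}\big).
\end{equation}
Every morphism of graded $t$-coalgebras preserves $*$. By (C2), this construction applies to any connected $t$-coalgebra with its coradical filtration.

\begin{lemma}\label{lem:unit}
Let $A$ be a connected $t$-coalgebra, with its coradical filtration.
\begin{itemize}
\item[1)] The element $e$ is a two-sided unit for the multiplication $*$ of $\gr A$.
\item[2)] For $k=1,2$, the morphism $\sigma_k\colon A^{\ot W_k}\to A$, obtained from $s$ by substituting $e$ for the variables outside $W_k$, is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
Put $H=\gr A$. On graded coalgebras with degree zero part $K$, taking the part of degree one turns tensor products into direct sums and the comultiplication into the diagonal. So $t$ induces on $H_1$ an idempotent linear operation $\sum_ir_i(v_i)$ satisfying \eqref{eq:taylor}.

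The graded endomorphism $a\mapsto a*e$ of $H$ acts on $H_1$ as $\sum_{w\in W_1}\lambda_wr_w=\Id$. By (C2) it is the identity. This endomorphism factors through $\gr\sigma_1$. Therefore $\gr\sigma_1$ is surjective, and so is $\sigma_1$. The same argument applies to $b\mapsto e*b$ and $\sigma_2$.
\end{proof}

A coalgebra morphism $f\colon A\to B$ makes $A$ a $B$-comodule, with coaction $(f\ot\Id)\Delta$. We call $f$ \emph{cofree} if this comodule is isomorphic to $B\ot N$ for some $N\neq0$.

\begin{lemma}\label{lem:cofree}
Let $f\colon A\to B$ be a cofree morphism in $\Coalg(\Vv)$.
\begin{itemize}
\item[1)] The pullback of $f$ along any coalgebra morphism $Z\to B$ is surjective.
\item[2)] Suppose that $B$ is connected. Let $N\subseteq A$ be the space of coinvariants and $r\colon A\to N$ any retraction in $\Vv$. Then $(f\ot r)\Delta\colon A\to B\ot N$ is an isomorphism of $B$-comodules.
\end{itemize}
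\end{lemma}

\begin{proof}
1). The coaction of $A\cong B\ot N$ takes values in $f(A)\ot A$. Since $N\neq0$, this gives $\Delta(B)\subseteq f(A)\ot B$, so $f(A)=B$. Thus cofree morphisms are surjective. The pullback is cofree, because $Z\cten_BA\cong Z\cten_B(B\ot N)\cong Z\ot N$ as $Z$-comodules.

2). The map is colinear and is bijective on coinvariants. Its kernel is therefore zero by (C3). As $A$ is an injective comodule, the image has a complement. This complement has no non-zero coinvariants, so it is zero too.
\end{proof}

The graded step of the next proof is the argument of Milnor and Moore \cite[Section 4]{MM}.

\begin{proposition}\label{prop:cofree}
Every surjective morphism $f\colon A\to B$ of connected $t$-coalgebras is cofree.
\end{proposition}

\begin{proof}
Give $A$ the coradical filtration, and filter $B$ by the images $f(A_d)$. The maps $\Delta$ and $t$ of $B$ are filtered, and
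\[
\pi:=\gr f\colon H:=\gr A\longrightarrow L:=\gr B
\]
is a surjective morphism of graded $t$-coalgebras. It preserves $*$, so by Lemma \ref{lem:unit} the element $e$ is a unit in both $H$ and $L$. Since $*$ is a coalgebra morphism, the coaction $\rho=(\pi\ot\Id)\Delta\colon H\to L\ot H$ is multiplicative.

Let $N\subseteq H$ be the graded subspace of coinvariants, which contains $e$. Choose a graded retraction $r\colon H\to N$, and consider the $L$-colinear map
\[
\Phi:=(\pi\ot r)\Delta\colon H\longrightarrow L\ot N.
\]
It is injective on $N$, hence injective by (C3). For $h\in H_d$ and $x\in N$ we have $\rho(h*x)=\rho(h)*(e\ot x)=\pi(h_1)\ot(h_2*x)$. Since $\Delta(h)\in h\ot e+H_{<d}\ot H$, it follows that
\[
\Phi(h*x)\in\pi(h)\ot x+L_{<d}\ot N.
\]
By induction on $d$, the image of $\Phi$ contains $L_d\ot N$. So $\Phi$ is bijective.

By splitting the filtration of $A$, lift $r$ to a filtered map $\tilde r\colon A\to N$, where $N$ is filtered by degree. The map $(f\ot\tilde r)\Delta\colon A\to B\ot N$ is $B$-colinear and filtered, and its associated graded map is $\Phi$. It is therefore bijective.
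\end{proof}

\begin{remark}
Connectedness is essential here. Let $H\neq K$ be a connected cocommutative Hopf algebra, and adjoin to it a new group-like unit $1'$. The map $K1'\oplus H\to H$ sending $1'$ to $1$ is a surjective morphism of models of the theory of inverse semigroups. Its domain is not even an injective $H$-comodule, because the summand $K1'$ is not.
\end{remark}

\section{Regularity of the category $\TC$}

To pass from connected $t$-coalgebras to arbitrary ones, we use the term $s$ a second time. For group-like elements $g,h$ of a $t$-coalgebra, we put
\[
g\vee h:=s\big((g)_{w\in W_1},(h)_{w\in W_2}\big),
\]
which is again group-like.

\begin{proposition}\label{prop:stable}
Let $f\colon A\to B$ be a surjective morphism of $t$-coalgebras. Then the pullback of $f$ along any morphism $Z\to B$ in $\Coalg(\Vv)$ is surjective.
\end{proposition}

\begin{proof}
For $g\in G(A)$, the image $B_g:=f(A^g)$ is a connected $t$-subcoalgebra of $B^{f(g)}$. Fix $y\in G(B)$. Since $f$ is surjective, $B^y$ is the sum of the $B_g$ with $f(g)=y$. We claim that these subcoalgebras form a directed family.

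Suppose that $f(g)=f(h)=y$. Then $f(g\vee h)=y$, by idempotency. By (C1), the operation $s$ sends $(A^g)^{\ot W_1}\ot(A^h)^{\ot W_2}$ into $A^{g\vee h}$. Applying $f$, we get
\[
s\big(B_g^{\ot W_1}\ot B_h^{\ot W_2}\big)\subseteq B_{g\vee h}.
\]
Both $B_g$ and $B_h$ have $y$ as their group-like element, so the left-hand side contains $\sigma_1(B_g^{\ot W_1})$ and $\sigma_2(B_h^{\ot W_2})$. By Lemma \ref{lem:unit} these are $B_g$ and $B_h$, and the claim follows.

Consequently, each finite-dimensional connected subcoalgebra $Z_0\subseteq Z$ is mapped into a single $B_g$. By Proposition \ref{prop:cofree} and Lemma \ref{lem:cofree}, the projection $Z_0\cten_{B_g}A^g\to Z_0$ is surjective. So the image of $Z\cten_BA\to Z$ contains $Z_0$. This concludes the proof, as $Z$ is the sum of such subcoalgebras.
\end{proof}

\begin{theorem}\label{thm:regular}
The category $\TC$ is regular if and only if $\TT$ has a Taylor term.
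\end{theorem}

\begin{proof}
By Lemma \ref{lem:mono}, regularity amounts to the stability of surjective morphisms under pullbacks. If $t$ is a Taylor term, the fibre functors send $\TT$-coalgebras to $t$-coalgebras. They preserve pullbacks and surjections, and jointly reflect surjections. So stability follows from Proposition \ref{prop:stable}.

Suppose now that $\TT$ has no Taylor term. Let $D$ be the coalgebra with basis $e,v$ and $Y$ the one with basis $e,v_1,v_2$, where $e$ is group-like and $v,v_1,v_2$ are primitive. Their structure constants are integers, so they define coalgebras $\one^{\oplus2}$ and $\one^{\oplus3}$ in $\Mm$. Let
\[
f\colon X:=D\oplus D\longrightarrow Y
\]
be the surjective morphism given by $v\mapsto v_i$ on the $i$-th summand, and let $j\colon D\to Y$ be given by $v\mapsto v_1+v_2$. Under a fibre functor, $X\cten_YD$ becomes the direct sum of the two intersections
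\[
(Ke\oplus Kv_i)\cap(Ke\oplus K(v_1+v_2))=Ke.
\]
Hence the projection $X\cten_YD\to D$ is not surjective.

The morphism of $\TT$-coalgebras $F[f]$ is surjective. Assume that its pullback along $F[j]$ is surjective too. By the natural decomposition of Lemma \ref{lem:free}, this pullback is the direct sum of the corresponding morphisms for $I$ and for $J$. So the upper arrow of the following square is surjective:
\[
\begin{tikzcd}
{I[X]\cten_{I[Y]}I[D]} \arrow[r] \arrow[d] & {I[D]} \arrow[d] \\
X\cten_YD \arrow[r] & D.
\end{tikzcd}
\]
Here the vertical arrows come from the natural morphisms $I[C]\to C$ induced by the transformation $\xi$ of Theorem \ref{thm:taylor}, and the square commutes. The right-hand arrow is split by the inclusion of the variables. Thus the lower arrow is surjective, a contradiction.
\end{proof}

\section{Exactness of the category $\TC$}

We return to $t$-coalgebras in $\Vv$. By Lemma \ref{lem:mono}, an equivalence relation on a $t$-coalgebra $A$ is a $t$-subcoalgebra $R\subseteq A\ot A$ such that $R(Z)$ is an equivalence relation on $A(Z)$ for every coalgebra $Z$. We write $a\sim b$ for $(a,b)\in R(Z)$, and $p_1,p_2\colon R\to A$ for the projections.

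Given Proposition \ref{prop:cofree}, the connected case follows Grothendieck's construction of the quotient by a flat equivalence relation, cf.\ \cite[Expos\'es V and VII$_{\mathrm B}$]{SGA3}.

\begin{lemma}\label{lem:connquot}
Let $R$ be an equivalence relation on a connected $t$-coalgebra $A$, and let $q\colon A\to Q$ be the coequalizer of $p_1$ and $p_2$. Then $R=A\cten_QA$.
\end{lemma}

\begin{proof}
The $t$-coalgebra $R$ is connected and $p_1$ is split by the diagonal, so $p_1$ is cofree by Proposition \ref{prop:cofree}. The corresponding coaction on $R$ is the restriction of $\Delta\ot\Id$. Its space of coinvariants is $R\cap(e\ot A)=e\ot N$, for a subspace $N\subseteq A$. Choose a retraction $r\colon A\to N$. By Lemma \ref{lem:cofree}, applied to the retraction $rp_2$, the map
\[
\varphi:=(\Id\ot r)|_R\colon R\longrightarrow A\ot N
\]
is an isomorphism of $A$-comodules.

Let $R_2\subseteq A^{\ot3}$ be the coalgebra of triples $(a,b,c)$ with $a\sim b\sim c$. It is the pullback $R\cten_AR$ of $p_2$ and $p_1$. Applying $R\cten_A-$ to $\varphi$, we see that $\varphi_2:=(\Id\ot\Id\ot r)|_{R_2}\colon R_2\to R\ot N$ is bijective. Put $\psi:=(q\ot r)\Delta$ and consider the diagram
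\[
\begin{tikzcd}[column sep=large]
R_2 \arrow[r, shift left, "p_{13}"] \arrow[r, shift right, "p_{23}"'] \arrow[d, "\varphi_2"'] & R \arrow[r, "p_2"] \arrow[d, "\varphi"] & A \arrow[d, "\psi"] \\
R\ot N \arrow[r, shift left, "p_1\ot\Id"] \arrow[r, shift right, "p_2\ot\Id"'] & A\ot N \arrow[r, "q\ot\Id"'] & Q\ot N,
\end{tikzcd}
\]
where $p_{13}=\Id\ot\varepsilon\ot\Id$ and $p_{23}=\varepsilon\ot\Id\ot\Id$. The two left-hand squares commute by construction, and the right-hand one because
\[
\psi p_2=(qp_2\ot rp_2)\Delta_R=(qp_1\ot rp_2)\Delta_R=(q\ot\Id)\varphi.
\]
The lower row is a coequalizer in $\Vv$. So is the upper row, since $(p_{13},p_{23})$ is the kernel pair of the split epimorphism $p_2$. Hence $\psi$ is an isomorphism of $Q$-comodules.

Applying $A\cten_Q-$ to $\psi$, we find that $\Id\ot r$ maps $A\cten_QA$ bijectively onto $A\ot N$. The subspace $R\subseteq A\cten_QA$ is already mapped onto $A\ot N$, so $R=A\cten_QA$.
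\end{proof}

\begin{proposition}\label{prop:effective}
Every equivalence relation $R$ on a $t$-coalgebra $A$ is a kernel pair in $\Coalg(\Vv)$.
\end{proposition}

\begin{proof}
We say that a generalized element defined on $Z$ exists \emph{locally} if it exists after precomposing all the data with some surjective coalgebra morphism $Z'\to Z$. Such a precomposition preserves and reflects both $a=b$ and $a\sim b$.

For group-like elements $g\sim h$, the component $R^{g,h}:=R\cap(A^g\ot A^h)$ of $R$ is a connected $t$-coalgebra. By Lemma \ref{lem:connquot}, the relation $R^{g,g}$ is the kernel pair of a surjective morphism of $t$-coalgebras $q_g\colon A^g\to Q_g$. We are going to glue the $Q_g$ together. \medskip

\noindent\emph{Step 1: a preorder on $G(A)$.} Write $g\leq h$ if $g\sim h$ and $p_1\colon R^{g,h}\to A^g$ is surjective. By Proposition \ref{prop:cofree} and Lemma \ref{lem:cofree}, this implies that
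\begin{equation}\label{eq:lift}
\text{for every }a\in A^g(Z)\text{ there is locally }b\in A^h(Z)\text{ with }a\sim b.
\end{equation}
Conversely, \eqref{eq:lift} applied to $a=\Id_{A^g}$ gives $g\leq h$. It follows that $\leq$ is a preorder.

Each equivalence class of $G(A)$ is directed. Indeed, let $g\sim h$. For any generalized elements $a_w$ of $A^g$, with $w\in W_1$, we have
\[
\sigma_1((a_w)_{w\in W_1})=s\big((a_w)_{w\in W_1},(g)_{w\in W_2}\big)\sim s\big((a_w)_{w\in W_1},(h)_{w\in W_2}\big),
\]
and the last element belongs to $A^{g\vee h}$. So $g\sim g\vee h$, and the morphism $\sigma_1$ of $A^g$ factors through $p_1\colon R^{g,g\vee h}\to A^g$. By Lemma \ref{lem:unit} we get $g\leq g\vee h$. Using the morphism $\sigma_2$ of $A^h$, we get $h\leq g\vee h$ in the same way. \medskip

\noindent\emph{Step 2: transition maps.} Let $g\leq h$. The morphism of $t$-coalgebras $q_gp_1\colon R^{g,h}\to Q_g$ is surjective, so by Theorem \ref{thm:regular} it is the coequalizer of its kernel pair. If $(a,b)$ and $(a',b')$ belong to $R^{g,h}(Z)$ and $a\sim a'$, then $b\sim b'$. Thus $q_hp_2$ coequalizes this kernel pair, and there is a unique $i_{hg}\colon Q_g\to Q_h$ with $i_{hg}q_gp_1=q_hp_2$. For $a\in A^g(Z)$ and $b\in A^h(Z)$ we have
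\begin{equation}\label{eq:transition}
a\sim b\quad\Longleftrightarrow\quad i_{hg}q_ga=q_hb.
\end{equation}
The direct implication is the definition of $i_{hg}$. For the converse, choose locally $b'\in A^h(Z)$ with $a\sim b'$. Then $q_hb'=i_{hg}q_ga=q_hb$, so $b'\sim b$.

Clearly $i_{gg}=\Id$. If $g\leq h\leq l$ and $a\in A^g(Z)$, choose locally $b\in A^h(Z)$ and $c\in A^l(Z)$ with $a\sim b\sim c$. Then $i_{lh}i_{hg}q_ga=q_lc=i_{lg}q_ga$. Taking $a=\Id_{A^g}$, we obtain $i_{lh}i_{hg}=i_{lg}$. \medskip

\noindent\emph{Step 3: the quotient.} Let $Q$ be the colimit of the coalgebras $Q_g$ over $(G(A),\leq)$. It is a direct sum of directed colimits, one for each equivalence class of $G(A)$. The $q_g$ induce a coalgebra morphism $q\colon A\to Q$.

Let $Z$ be finite-dimensional and connected, and let $a,b\in A(Z)$ take values in $A^g$ and $A^h$, respectively. We show that $qa=qb$ if and only if $a\sim b$. If $g\not\sim h$, neither condition holds. Suppose that $g\sim h$. Since $Z$ is finite-dimensional, $qa=qb$ holds if and only if
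\[
i_{lg}q_ga=i_{lh}q_hb
\]
for some $l\geq g,h$. Given any $l\geq g,h$, choose locally $c\in A^l(Z)$ with $a\sim c$. By \eqref{eq:transition}, the displayed equality reads $q_lc=i_{lh}q_hb$. This means $b\sim c$, which is equivalent to $a\sim b$.

Thus $R$ and $A\cten_QA$ contain the same finite-dimensional connected subcoalgebras of $A\ot A$, and they coincide.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:exact}
Let $\TT$ be a theory and $\Mm$ an admissible category, for instance the category of vector spaces over any field. The following conditions are equivalent:
\begin{itemize}
\item[1)] the category $\TC$ is regular;
\item[2)] the category $\TC$ is exact;
\item[3)] the theory $\TT$ has a Taylor term.
\end{itemize}
When they hold, the regular epimorphisms are the surjective morphisms.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:regular} and Lemma \ref{lem:mono}, it remains to show that 3) makes every equivalence relation $R\rightrightarrows A$ in $\TC$ a kernel pair. Its coequalizer $q\colon A\to Q$ is reflexive, so it is computed in $\Mm$. For every fibre functor $\omega$, the relation $\omega(R)$ is a kernel pair by Proposition \ref{prop:effective}. It is therefore the kernel pair of its coequalizer $\omega(q)$. So every fibre functor inverts the comparison morphism $R\to A\cten_QA$, which is then an isomorphism.
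\end{proof}

By Examples \ref{ex:taylor}, the linearizations of heaps, quasigroups and inverse semigroups are exact categories. Cocommutative bialgebras and the linearizations of racks and quandles are not even regular.

\section{Semi-abelian categories of $\TT$-coalgebras}

The functor $S\mapsto S\cdot\one$ from sets to coalgebras is left adjoint to $C\mapsto C(\one)$. It preserves finite limits, as one checks after applying the fibre functors. It therefore induces a left adjoint
\[
\mathsf L\colon\TS\longrightarrow\TC
\]
which preserves finite limits. For any fibre functor $\omega$ we have $G(\omega\mathsf LS)\cong S$, naturally in $S$, so $\mathsf L$ reflects isomorphisms. For vector spaces, the part of the next theorem concerning protomodularity is due to Bevilacqua \cite[Section 3]{Be}.

\begin{theorem}\label{thm:semiab}
The category $\TC$ is semi-abelian if and only if the variety $\TS$ is semi-abelian.
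\end{theorem}

\begin{proof}
The initial object of $\TC$ is $\mathsf L(F(0))$, where $F(0)$ is the algebra of constants, and the terminal object is $\one$. Hence $\TC$ is pointed exactly when $F(0)$ is a singleton, that is, when $\TS$ is pointed.

Suppose that $\TS$ is semi-abelian. Then $\TT$ has a Mal'tsev term, so $\TC$ is exact by Theorem \ref{thm:exact}. It has binary coproducts by Lemma \ref{lem:free}. The functors $\TC\to\TS$, $A\mapsto A(Z)$, preserve finite limits and jointly reflect isomorphisms. So the Split Short Five Lemma passes from $\TS$ to $\TC$.

Conversely, if $\TC$ is semi-abelian, the Split Short Five Lemma passes to $\TS$ by means of $\mathsf L$. Every variety is exact and cocomplete, so $\TS$ is semi-abelian.
\end{proof}

The theory of loops has no group operation among its terms, since there is a loop of order five with a subloop of order two. It is therefore outside the scope of the exactness results of \cite{Be,Fo}. It satisfies \eqref{eq:BJ} with $\alpha_1(x,y)=x/y$ and $\beta(x,y)=xy$, and we obtain:

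\begin{corollary}\label{cor:loops}
Over any field, the models in cocommutative coalgebras of any variety of loops form a semi-abelian category. This applies to the cocommutative, coassociative, unital $H$-bialgebras of \cite{PI}, to the Moufang ones, and to the cocommutative Hopf quasigroups of \cite{KM}.
\end{corollary}

\section{Strong protomodularity and Hopf braces}

In this section $\TS$ is semi-abelian. Exactness allows us to recognize kernels on generalized elements. As a result, any description of normal subalgebras by closure under terms carries over to $\TC$, as in the description of normal sub-Hopf braces in \cite[Section 4]{GS}.

\begin{proposition}\label{prop:kernels}
A monomorphism $N\to A$ is a kernel in $\TC$ if and only if $N(Z)\to A(Z)$ is a kernel in $\TS$ for every coalgebra $Z$.
\end{proposition}

\begin{proof}
The condition is necessary, because the functors $A\mapsto A(Z)$ preserve finite limits. Suppose that it holds. Take terms as in \eqref{eq:BJ}, and let $R\subseteq A\ot A$ be the intersection of the pullbacks of $N$ along the coalgebra morphisms $\alpha_i\colon A\ot A\to A$. Thus
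\[
R(Z)=\{(a,b)\in A(Z)^2\mid\alpha_i(a,b)\in N(Z)\text{ for all }i\}.
\]
By \eqref{eq:BJ}, two elements $x,y$ of an object of $\TS$ are equal if and only if $\alpha_i(x,y)=0$ for all $i$. So $R(Z)$ is the kernel congruence of any homomorphism whose kernel is $N(Z)$. By the Yoneda lemma, $R$ is an equivalence relation in $\TC$. By Theorem \ref{thm:exact} it is the kernel pair of a morphism $q$. Then
\[
\mathsf{Ker}(q)(Z)=\{a\in A(Z)\mid(a,0)\in R(Z)\}=N(Z)
\]
for every $Z$, so $N$ is the kernel of $q$.
\end{proof}

\begin{theorem}\label{thm:strong}
The semi-abelian category $\TC$ is strongly protomodular if and only if $\TS$ is strongly protomodular.
\end{theorem}

\begin{proof}
Suppose that $\TS$ is strongly protomodular. Let $A\to A'$ be a morphism of split epimorphisms over a fixed object of $\TC$, whose restriction $N\to N'$ to the kernels is a kernel. Evaluation at any coalgebra $Z$ gives a diagram of the same kind in $\TS$. So $N(Z)\to A'(Z)$ is a kernel for every $Z$, and $N\to A'$ is a kernel by Proposition \ref{prop:kernels}.

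Conversely, suppose that $\TC$ is strongly protomodular, and take such a diagram in $\TS$. Applying $\mathsf L$, we find that $\mathsf LN\to\mathsf LA'$ is a kernel. For a fibre functor $\omega$, the functor $G\omega\colon\TC\to\TS$ preserves finite limits and $G\omega\mathsf L\cong\Id$. Hence $N\to A'$ is a kernel.
\end{proof}

The varieties of groups \cite{Bo} and of skew braces \cite{BFP} are semi-abelian and strongly protomodular. Their models in $\Coalg(\Mm)$ are the cocommutative Hopf monoids and the cocommutative Hopf braces in $\Mm$. Theorems \ref{thm:semiab} and \ref{thm:strong} then give the following result, which for vector spaces recovers the main theorems of \cite{GSV} and \cite{GS}.

\begin{corollary}\label{cor:braces}
For every admissible category $\Mm$, the categories $\mathsf{Hopf}_{\mathrm{coc}}(\Mm)$ and $\mathsf{HBR}_{\mathrm{coc}}(\Mm)$ are semi-abelian and strongly protomodular. In particular, this holds for differential graded Hopf braces, and for $\mathsf{HBR}_{\mathrm{coc}}(\mathsf{Vec}_G)$ with $G$ any abelian group, over any field.
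\end{corollary}

\begin{remark}
The conditions on $\TT$ in our theorems are necessary and sufficient, but we do not claim that the condition on $\Mm$ is optimal. Some condition is needed, since the cocommutative Hopf monoids in the cartesian category of topological spaces are the topological groups, which do not form an exact category. Our proofs do not cover symmetric tensor categories without a super fibre functor, nor the setting of affine schemes considered in \cite{Fo}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGV} I. Angiono, C. Galindo, L. Vendramin, \emph{Hopf braces and Yang--Baxter operators}, Proc. Amer. Math. Soc. 145 (2017), 1981--1995.

\bibitem{Be} M. Bevilacqua, \emph{Coalgebraic models of $\Omega$-groups}, arXiv:2510.22653.

\bibitem{BD} F. Borceux, B. Day, \emph{Universal algebra in a closed category}, J. Pure Appl. Algebra 16 (1980), 133--147.

\bibitem{Bo} D. Bourn, \emph{Normal functors and strong protomodularity}, Theory Appl. Categ. 7 (2000), 206--218.

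\bibitem{BFP} D. Bourn, A. Facchini, M. Pompili, \emph{Aspects of the category SKB of skew braces}, Comm. Algebra 51 (2023), 2129--2143.

\bibitem{BJ} D. Bourn, G. Janelidze, \emph{Characterization of protomodular varieties of universal algebras}, Theory Appl. Categ. 11 (2003), 143--147.

\bibitem{SGA3} M. Demazure, A. Grothendieck (eds.), \emph{Sch\'emas en groupes I (SGA 3)}, Lecture Notes in Math. 151, Springer, 1970.

\bibitem{Ed} J. Edmonds, \emph{Lehman's switching game and a theorem of Tutte and Nash-Williams}, J. Res. Nat. Bur. Standards 69B (1965), 73--77.

\bibitem{Fo} D. Forsman, \emph{A syntactic approach to Ulmer's bialgebras}, arXiv:2607.19587.

\bibitem{GKV} M. Gran, G. Kadjo, J. Vercruysse, \emph{A torsion theory in the category of cocommutative Hopf algebras}, Appl. Categ. Structures 24 (2016), 269--282.

\bibitem{GS} M. Gran, A. Sciandra, \emph{Hopf braces and semi-abelian categories}, arXiv preprint, November 2024.

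\bibitem{GSV} M. Gran, F. Sterck, J. Vercruysse, \emph{A semi-abelian extension of a theorem by Takeuchi}, J. Pure Appl. Algebra 223 (2019), 4171--4190.

\bibitem{JMT} G. Janelidze, L. M\'arki, W. Tholen, \emph{Semi-abelian categories}, J. Pure Appl. Algebra 168 (2002), 367--386.

\bibitem{Jo} P. T. Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, Vol. 1, Oxford University Press, 2002.

\bibitem{KM} J. Klim, S. Majid, \emph{Hopf quasigroups and the algebraic 7-sphere}, J. Algebra 323 (2010), 3067--3110.

\bibitem{MM} J. W. Milnor, J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem{Newman} K. Newman, \emph{A correspondence between bi-ideals and sub-Hopf algebras in cocommutative Hopf algebras}, J. Algebra 36 (1975), 1--15.

\bibitem{Ol} M. Ol\v{s}\'ak, \emph{The weakest nontrivial idempotent equations}, Bull. Lond. Math. Soc. 49 (2017), 1028--1047.

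\bibitem{PI} J. M. P\'erez-Izquierdo, \emph{Algebras, hyperalgebras, nonassociative bialgebras and loops}, Adv. Math. 208 (2007), 834--876.

\bibitem{Sch} M. Scheunert, \emph{Generalized Lie algebras}, J. Math. Phys. 20 (1979), 712--720.

\bibitem{Sc} A. Sciandra, \emph{Semi-abelian condition for color Hopf algebras}, J. Pure Appl. Algebra 228 (2024), 107677.

\bibitem{SZ} A. Sciandra, Z. Zuo, \emph{On the semi-abelianness of cocommutative Hopf monoids}, arXiv:2603.22200.

\bibitem{Sw} M. E. Sweedler, \emph{Hopf Algebras}, Benjamin, New York, 1969.

\bibitem{Ta} W. Taylor, \emph{Varieties obeying homotopy laws}, Canad. J. Math. 29 (1977), 498--527.

\end{thebibliography}

\end{document}
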